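\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HFa}{\widehat{HF}}
\newcommand{\CFa}{\widehat{CF}}
\newcommand{\SpinC}{\mathrm{Spin}^c}
\newcommand{\spinc}{\mathfrak{s}}
\newcommand{\num}{\mathrm{num}}
\newcommand{\den}{\mathrm{den}}
\newcommand{\cab}{\mathrm{cab}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\os}{Ozsv\'ath--Szab\'o}

\title[Differentials of every length]
{The Ozsv\'ath--Szab\'o spectral sequence has differentials of every length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $r\ge 2$ we construct a knot whose spectral sequence from Khovanov homology to the Floer homology of the branched double cover has $d_r\neq 0$. The knot can be chosen to have $r+O(\log r)$ crossings, which is asymptotically optimal, or to be a Montesinos knot.
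\end{abstract}

\maketitle

\section{Introduction}

A basic problem in the study of link homology is to understand how far Khovanov homology \cite{Khovanov} is from Floer homology. Let $\Sigma(L)$ be the double cover of $S^3$ branched along a link $L$. Ozsv\'ath and Szab\'o \cite{Branched} constructed a spectral sequence $(E^r(L),d_r)$ over $\Z/2\Z$ which converges to $\HFa(\Sigma(L))$, and in which $E^2(L)$ is the reduced Khovanov homology of the mirror of $L$. The differential $d_r$ raises the homological degree by $r$. Baldwin \cite{Baldwin} proved that every page with $r\ge2$ is an invariant of $L$, and these pages are functorial \cite{BHL}.

This gives an infinite list of link invariants, unless the spectral sequence always collapses by some fixed page. So one would like to know which of the $d_r$ can be non-zero. Manolescu and Marengon \cite{MM} posed this question for Lee's spectral sequence. For the \os\ spectral sequence it was, as far as we know, open whether there are infinitely many such $r$. We show here that every $r$ occurs.

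\begin{theorem}\label{thm:main}
For every $r\ge 2$ there is a knot with at most $r+18\log_2 r$ crossings whose \os\ spectral sequence has $d_r\ne0$.
\end{theorem}

A diagram with $c$ crossings gives a filtration with $c+1$ levels, so $d_r=0$ for $r>c$. Hence the longest differential among knots with at most $c$ crossings has length $c-O(\log c)$.

One ingredient comes from Hedden's proof that the Khovanov homology of the $2$-cable detects the unknot \cite{Hedden}. He uses cabling to produce a branched double cover which is a surgery on a knot, controls its Floer homology through the genus of that knot, and carries the information back along the spectral sequence. We too view the cover as a surgery on a knot. Our knots are closures of a small tangle with a long row of half twists, and their covers are surgeries on an iterated $2$-cable $\kappa$. Each half twist lowers the surgery coefficient by one, and Floer homology shrinks until the coefficient reaches $2g(\kappa)-1$. This can take exponentially many twists, compared with the size of the tangle. Meanwhile the twists create Khovanov generators in higher and higher degrees, and only long differentials can cancel them. The exact length comes from the blow-up formula and the identity $1+t^2=(1+t)^2$.

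Cabling only once gives more crossings but simpler knots.

\begin{cor}\label{cor:mont}
For every $r\geq2$, the Montesinos knot with tangles
$$-\frac12,\qquad \frac{r-1}{2r-1},\qquad \frac1{2r+1},$$
or its mirror, has $d_r\neq0$. In particular, differentials of every length occur among knots of bridge number at most $3$ and reduced Khovanov width at most $2$ which can be unknotted by one band move.
\end{cor}

Lee's spectral sequence behaves differently: its length is bounded in terms of the width, for grading reasons, and in terms of the unknotting number \cite{AD}.

The closest earlier results that we know are calculations. Baldwin \cite{Baldwin} determined the spectral sequences of $T(3,4)$ and $T(3,5)$, finding non-zero $d_2$ and $d_3$ for the latter. Bloom \cite{Bloom} studied the monopole version for three-strand torus knots. Lipshitz, Ozsv\'ath and Thurston \cite{LOT} gave an algorithm for any given link, and Seed \cite{Seed} computed many examples of Szab\'o's related combinatorial spectral sequence \cite{Szabo}.

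Two of our tools are adapted from elsewhere. The effect of a long twist region on the Khovanov homology of the branch sets of surgeries was studied by Watson \cite{Watson}; see also \cite{HW}. The vector $\sigma$ used below is a changemaker vector, and our use of the blow-up formula is close to Greene's \cite{Greene}.

\section{Proof of Theorem}
\label{sec:proof}

We work over $\F=\Z/2\Z$ throughout.

\medskip
\noindent{\bf The cube of resolutions.}
Label the two resolutions of a crossing $0$ and $1$ as in \cite{Branched}, and write $\infty$ for the crossing itself. A \emph{state} $I$ of a diagram assigns $0$, $1$ or $\infty$ to each crossing. Let $Y_I$ be the branched double cover of the resulting link. The three manifolds obtained by varying one entry form a surgery triad \cite[Proposition 2.1]{Branched}, so each step in the cycle $0\to1\to\infty\to0$ is a $2$-handle attachment. For a knot $\kappa\subset S^3$, the cyclic order of a triad is $S^3\to S^3_q(\kappa)\to S^3_{q+1}(\kappa)\to S^3$.

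A cyclic permutation of a triad is a triad. So at each crossing we may choose either of the orders
$$0<1<\infty\qquad\text{or}\qquad \infty<0<1 .$$
With these choices, \cite[Section 4]{Branched} defines a differential on $\bigoplus_I\CFa(Y_I)$ which does not decrease any entry of $I$. Each product of intervals $B=\prod_c B_c$ then determines a subquotient complex $C(B)$. We use three of its properties.

\begin{enumerate}
\item[(i)] If $B$ consists of two states $I<J$, the connecting homomorphism $\HFa(Y_I)\to\HFa(Y_J)$ is the map induced by the $2$-handle, summed over all $\SpinC$ structures.
\item[(ii)] If some $B_c$ has three elements, then $C(B)$ is acyclic. This follows from \cite[Theorem 4.7]{Branched} by filtering by the other entries.
\item[(iii)] Call $B$ a \emph{face} if every $B_c$ lies in $\{0,1\}$. The \emph{degree} of a state in a face is its number of $1$'s, and $F^i$ denotes the subcomplex of states of degree at least $i$. For this filtration, $(E^1,d_1)$ is the reduced Khovanov complex of the corresponding cube of resolutions \cite[Theorem 6.3]{Branched}.
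\end{enumerate}
The face in which every $B_c$ is $\{0,1\}$ gives the spectral sequence of the link.

For a diagram of the unknot, $E^2$ is one-dimensional, and we call its degree the \emph{degree} of the diagram. Introducing two crossings by a Reidemeister II move adds $1$ to the degree. A Reidemeister I kink is \emph{high} if its $1$-resolution splits off a circle. A high kink adds $1$ to the degree, and the other kind adds $0$.

\begin{lemma}\label{lem:natural}
For a face $B$, let $Y_B$ be the manifold of the state obtained by replacing each factor $\{0,1\}$ by $\infty$. There are isomorphisms $H(C(B))\cong\HFa(Y_B)$ with the following properties. Suppose $B_c=\{0,1\}$, and let $B^0$ and $B^1$ be the subfaces on which $c$ takes the values $0$ and $1$.
\begin{enumerate}
\item[(a)] If $c$ has the order $\infty<0<1$, the projection $C(B)\to C(B^0)$ induces the $2$-handle map $\HFa(Y_B)\to\HFa(Y_{B^0})$.
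\item[(b)] If $c$ has the order $0<1<\infty$, the inclusion $C(B^1)\to C(B)$ induces the $2$-handle map $\HFa(Y_{B^1})\to\HFa(Y_B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (ii), a connecting homomorphism gives an isomorphism on homology when a factor $\{0,1\}$ is replaced by $\{\infty\}$. Over $\F$, it commutes with the inclusions, projections and connecting homomorphisms in all the other coordinates. Composing these isomorphisms gives the identifications, independently of their order.

To check (a) and (b), we may therefore first make every other factor a single point, and drop those factors from the notation. In case (a), the composite
$$H(C(\{\infty\}))\xrightarrow{\ \cong\ }H(C(\{0,1\}))\longrightarrow H(C(\{0\}))$$
is the connecting homomorphism of $C(\{\infty,0\})$. In case (b), the composite
$$H(C(\{1\}))\longrightarrow H(C(\{0,1\}))\xrightarrow{\ \cong\ }H(C(\{\infty\}))$$
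is the connecting homomorphism of $C(\{1,\infty\})$. Now apply (i).
\end{proof}

\medskip
\noindent{\bf Tangles and surgeries.}
A \emph{tangle} will be a diagram in a square with endpoints at the four corners. We write $T+T'$ for $T$ placed beside $T'$, $TT'$ for $T$ placed above $T'$, and $T^\perp$ for $T$ rotated by a quarter turn. The closure $\num(T)$ joins the two top ends and the two bottom ends. The closure $\den(T)$ joins the two left ends and the two right ends.

Let $V$ consist of two vertical arcs and $H$ of two horizontal arcs. Let $X$ be the one-crossing tangle with $0$-resolution $V$ and $1$-resolution $H$. Then $\Xb=X^\perp$ has $0$-resolution $H$ and $1$-resolution $V$.

Call $T$ \emph{admissible} if $\num(T)$ is an unknot. In that case the branched double cover of $T$ is the exterior of a knot $\kappa_T\subset S^3$, and
$$\Sigma(\den(T))=S^3_{p(T)}(\kappa_T)$$
for an integer $p(T)$ \cite{Montesinos}. The last crossing of $\den(TX)$ has $0$-resolution $\den(T)$ and $1$-resolution $\num(T)$. The cyclic order of its triad shows that $p(TX)=p(T)-1$, and so
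\begin{equation}\label{eq:slope}
p(TX^j)=p(T)-j .
\end{equation}

We compute $p(T)$ from Conway's fraction $f(T)\in\mathbb{Q}\cup\{\infty\}$ \cite{Conway,Krebes}, normalized by $f(X)=1$. It satisfies $|f(T)|=\det\num(T)/\det\den(T)$ and
$$f(T+T')=f(T)+f(T'),\qquad \frac1{f(TT')}=\frac1{f(T)}+\frac1{f(T')},\qquad f(T^\perp)=-\frac1{f(T)} .$$
For admissible $T$, equation \eqref{eq:slope} gives $|p(T)-j|=|1/f(T)+j|$ for all $j\geq0$. Hence $p(T)=-1/f(T)$.

Suppose now that $p=p(T)\ge1$. Let $W_T$ be the $2$-handle cobordism from $\Sigma(\den(T))$ to $\Sigma(\num(T))=S^3$ which undoes the surgery. The group $H_2(W_T;\Z)$ is generated by a class $S$ of square $-p$. A $\SpinC$ structure $\spinc$ on $W_T$ is determined by the integer $\langle c_1(\spinc),S\rangle$. Two of them agree on $S^3_p(\kappa_T)$ exactly when these integers are congruent modulo $2p$. Identify $\HFa(S^3)$ with $\F$ and define
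$$\Lambda_T\colon\HFa(\Sigma(\den(T)))\to\F[t^{\pm1/2}],\qquad
\Lambda_T(x)=\sum_{\spinc}\widehat F_{W_T,\spinc}(x)\,t^{\langle c_1(\spinc),S\rangle/2}.$$
Changing the sign of $S$ replaces $t$ by $t^{-1}$. This will not matter, since we only use powers of the symmetric polynomial
$$\theta=t^{1/2}+t^{-1/2}.$$

\begin{lemma}\label{lem:blowup}
Let $T'$ and $T$ be admissible tangles which differ at one crossing by a step of the cycle $0\to1\to\infty\to0$. Let $Z$ be the corresponding $2$-handle cobordism from $\Sigma(\den(T'))$ to $\Sigma(\den(T))$. If $p(T')\ge1$ and $p(T)=p(T')+\sigma^2$ with $\sigma\geq1$, then
$$\Lambda_T\circ\widehat F_Z=(t^{\sigma/2}+t^{-\sigma/2})\,\Lambda_{T'} .$$
\end{lemma}

\begin{proof}
Write $p'=p(T')$. The attaching circle $\gamma$ of the handle lies in the exterior of $\kappa_{T'}$. Since both tangles are admissible, surgery on $\gamma\subset S^3$ gives $S^3$. So $\gamma$ is an unknot with framing $\pm1$ \cite{GL}. This surgery changes the framing $p'$ to $p'\mp\mathrm{lk}(\gamma,\kappa_{T'})^2$. Therefore the framing of $\gamma$ is $-1$ and the linking number is $\pm\sigma$.

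The cobordism $Z\cup W_T$ consists of two disjoint $2$-handles. Attaching them in the other order shows that
$$Z\cup W_T=W_{T'}\,\#\,\overline{\mathbb{CP}}{}^2 .$$
Let $S'$ and $E$ be the generators of the second homology of the two summands. In homology relative to the incoming boundary, let $g$ and $h$ be the cores of the handles of $Z$ and $W_{T'}$. With suitable orientations, $S'=p'h$ and $E=g-\sigma h$. The class $\sigma S'+p'E=p'g$ is supported in $Z$, so it is orthogonal to $S$. As $S^2=-p'-\sigma^2$, it follows that $S=\pm(S'-\sigma E)$.

The composition law \cite[Theorem 3.4]{Triangles} now gives
$$\Lambda_T(\widehat F_Z(x))=\sum_{\spinc}\widehat F_{Z\cup W_T,\spinc}(x)\,t^{\langle c_1(\spinc),S'-\sigma E\rangle/2}.$$
By the blow-up formula \cite[Theorem 3.7]{Triangles}, the hat map for $\spinc$ equals that of its restriction to $W_{T'}$ if $\langle c_1(\spinc),E\rangle=\pm1$, and is zero otherwise.
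\end{proof}

\medskip
\noindent{\bf Cabling.}
For a tangle $T$, put
$$\cab(T)=\Xb^2+(X^2\,T^\perp).$$
In $\num(\cab(T))$, two Reidemeister II moves cancel $\Xb^2$ against $X^2$. What is left is $\num(V+T^\perp)=\num(T)$. So $\cab(T)$ is admissible if $T$ is. If $p=p(T)\ge0$, then
$$f(\cab(T))=-\frac12+\frac{p}{2p+1}=-\frac1{4p+2},$$
and therefore
\begin{equation}\label{eq:cable}
p(\cab(T))=4p(T)+2 .
\end{equation}

Let $\mathcal T$ be the set of tangles obtained from $\Xb$ by the operations $T\mapsto T\Xb$ and $T\mapsto\cab(T)$. To each of them attach a vector of powers of $2$, by the rules
$$\sigma(\Xb)=(1),\qquad\sigma(T\Xb)=(\sigma(T),1),\qquad\sigma(\cab(T))=(1,1,2\sigma(T)).$$

\begin{lemma}\label{lem:tangles}
Let $T\in\mathcal T$ have $w$ crossings, and let $\sigma(T)=(\sigma_1,\dots,\sigma_s)$. Then $w\le2s$, and $\num(T)$ has degree $w-s$. Moreover, $T$ has crossings $c_1,\dots,c_s$ with the following properties, where $T_i$ denotes $T$ with $c_{i+1},\dots,c_s$ replaced by their $1$-resolutions.
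\begin{enumerate}
\item[(a)] For $0\le i\le s$, the tangle $T_i$ is admissible and $p(T_i)=\sigma_1^2+\dots+\sigma_i^2$.
\item[(b)] Removing high kinks reduces $T_1$ to $\Xb$, whose crossing is $c_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction. For $T=\Xb$ we have $T_0=V$, and the crossing of $\num(\Xb)$ is a kink which is not high. So the claims hold.

Passing to $T\Xb$ adds $1$ to each of $w$, $s$ and $p$. It adds to $\num(T)$ a kink which is not high. Take the new crossing as $c_{s+1}$.

Passing to $T'=\cab(T)$ adds $4$ to $w$ and $2$ to $s$. The two Reidemeister II moves add $2$ to the degree. List first the two crossings of $\Xb^2$, and then $c_1,\dots,c_s$. Then $T'_{i+2}=\cab(T_i)$, so \eqref{eq:cable} proves (a) for these tangles.

By (b) for $T$, removing high kinks reduces $T_0$ to $V$. Hence it reduces $T'_2$ to $\Xb^2+(X^2H)$. The two crossings of $X^2H$ can be removed as high kinks in turn, leaving $\Xb^2$. So $T_1'$ reduces to $\Xb$ and $T_0'$ reduces to $V$. This proves (b) and the rest of (a).
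\end{proof}

\medskip
\noindent{\bf The long differential.}

\begin{prop}\label{prop:length}
Let $T\in\mathcal T$, and suppose that some entry of $\sigma(T)=(\sigma_1,\dots,\sigma_s)$ exceeds $1$. Put
$$\nu=\sigma_1+\dots+\sigma_s,\qquad n=\nu+1,\qquad r=n-s .$$
Then $K=\den(TX^n)$ is a knot with at most $r+3s$ crossings, and its spectral sequence has $d_r\neq0$.
\end{prop}

\begin{proof}
Let $w$ be the number of crossings of $T$, and let $p=p(T)$. The number $p-\nu=\sum\sigma_i(\sigma_i-1)$ is even and positive. So $\det K=p-n$ is odd and positive, and $K$ is a knot. Its diagram has $w+n\le r+3s$ crossings.

Number the crossings of $X^n$ as $x_1,\dots,x_n$ from the top. Give these the order $\infty<0<1$, and give the crossings of $T$ the order $0<1<\infty$. Let $C_j$ be the complex of the face on which $x_{j+1},\dots,x_n$ are $0$. It is the cube for $\den(TX^j)$, and $C=C_n$ is the cube for $K$. We have projections $\pi_j\colon C_j\to C_{j-1}$.

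The kernel $U_j$ of $\pi_j$ is the face of $C_j$ on which $x_j=1$. Its diagram is $\num(T)$ with $j-1$ high kinks. By Lemma \ref{lem:tangles}, counting the $1$ at $x_j$,
\begin{equation}\label{eq:tower}
E^2(U_j)\text{ is one-dimensional and lies in degree }w-s+j .
\end{equation}
For $j=n$ this degree is $w+r$.

\smallskip
\emph{Step 1: a cycle of top degree in $C_0$.}
Consider the face of $C_0$ on which $c_2,\dots,c_s$ are $1$. Its diagram is $\den(T_1)$. The crossing of $\den(\Xb)$ is a high kink. So by Lemma \ref{lem:tangles}(b), this is an unknot diagram whose degree equals its number of crossings. The homology of the face is therefore generated by a cycle $z$ at the state where all $w$ crossings of $T$ are $1$.

The knot $\kappa_{T_1}$ is trivial and $p(T_1)=1$. So $W_{T_1}$ is a twice-punctured $\overline{\mathbb{CP}}{}^2$, and $\Lambda_{T_1}[z]=\theta$. Now include $z$ into the faces for $T_2,\dots,T_s$ in turn. Lemmas \ref{lem:natural}(b), \ref{lem:blowup} and \ref{lem:tangles}(a) give
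$$\Lambda_T[z]=\prod_{i=1}^s\bigl(t^{\sigma_i/2}+t^{-\sigma_i/2}\bigr)=\theta^{\nu}.$$
The last equality holds because each $\sigma_i$ is a power of $2$.

\smallskip
\emph{Step 2: lifting the cycle.}
For $0\le j\le n$ we have $p(TX^j)=p-j\ge1$. Write $\Lambda_j$ for $\Lambda_{TX^j}$, viewed as a map on $H(C_j)$. Let $\epsilon_j\colon H(C_j)\to\F$ be its value at $t^{1/2}=1$. Lemmas \ref{lem:natural}(a) and \ref{lem:blowup} give
\begin{equation}\label{eq:theta}
\Lambda_j\circ(\pi_{j+1})_*=\theta\,\Lambda_{j+1},\qquad\text{and so}\qquad \epsilon_j\circ(\pi_{j+1})_*=0 .
\end{equation}

Suppose that $j\le\nu$, and that some $z_j\in H(C_j)$ projects to $[z]$ and has $\Lambda_j(z_j)=\theta^{\nu-j}$. This holds for $j=0$. Since $\nu-j<p-j$, no other exponent in $\theta^{\nu-j}$ is congruent to the top one modulo $p-j$. So $\Lambda_j$ sends one $\SpinC$ component of $z_j$ to the single monomial $t^{(\nu-j)/2}$. In particular $\epsilon_j\neq0$.

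By \eqref{eq:theta}, $(\pi_{j+1})_*$ is then not surjective. As $H(U_{j+1})$ is one-dimensional, the long exact sequence shows that $(\pi_{j+1})_*$ is injective and that its image has codimension one. The image is therefore $\ker\epsilon_j$.

If $j<\nu$, then $\epsilon_j(z_j)=0$. So $z_j$ lifts to a class $z_{j+1}$, and $\Lambda_{j+1}(z_{j+1})=\theta^{\nu-j-1}$ by \eqref{eq:theta}. If $j=\nu$, then $\epsilon_j(z_j)=1$ and there is no lift. By induction we have shown two things:
\begin{itemize}
\item the map $H(C)\to H(C_0)$ is injective, with cokernel of dimension $n$;
\item the class $[z]$ lifts to $H(C_{n-1})$, but not to $H(C)$.
\end{itemize}

\smallskip
\emph{Step 3: the differential.}
Let $R$ be the kernel of $C\to C_0$. It is an iterated extension of $U_1,\dots,U_n$. By \eqref{eq:tower}, $E^2(R)$ has dimension at most $n$ and vanishes above degree $w+r$. On the other hand, $H(R)$ has dimension $n$ by Step 2. So the spectral sequence of $R$ collapses at $E^2$. It follows that
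\begin{equation}\label{eq:strict}
\text{a boundary of $R$ which lies in $F^{w+1}R$ lies in $\partial(F^wR)$.}
\end{equation}
Indeed, suppose that $y\in F^mR$ with $m<w$ and that $\partial y\in F^{w+1}R$. Then $y$ defines a class on $E^2$. Because of the collapse, $y$ differs from a cycle by an element of $F^{m+1}R$. Repeating this proves \eqref{eq:strict}.

Regard $z$ as an element of $F^wC$. Then $\partial z$ lies in $F^{w+1}R$. By Step 2, its class in $H(R)$ is non-zero and maps to zero in $H(R/U_n)$. So it is the class of a cycle $e\in U_n$. By \eqref{eq:tower}, we may take $e\in F^{w+r}$. By \eqref{eq:strict}, there is $y\in F^wR$ with
$$\partial(z+y)=e .$$
Thus $z+y$ defines a class of degree $w$ in $E^r(C)$, and $d_r[z+y]=[e]$.

It remains to see that $[e]\ne0$ in $E^r(C)$. Otherwise $e=\partial u+e'$ with $u\in F^{w+1}C$ and $e'\in F^{w+r+1}C$. Every state of $C_0$ has degree at most $w$, so both $u$ and $e'$ lie in $R$. The cycle $e'$ bounds in $R$, because $E^2(R)$ vanishes above degree $w+r$. Then $e$ bounds in $R$, which is a contradiction.
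\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{thm:main}.}
For $T\in\mathcal T$, let $\nu$ be the sum and $s$ the number of the entries of $\sigma(T)$. The two operations act by
$$(\nu,s)\mapsto(\nu+1,s+1)\qquad\text{and}\qquad(\nu,s)\mapsto(2\nu+2,s+2).$$
Every $\nu\ge1$ is realized with $s\le3\log_2\nu+1$. For $\nu\le3$, take $\Xb^{\nu}$. For $\nu\ge4$, take a tangle realizing $\lfloor\nu/2\rfloor-1$, apply $\cab$, and add one $\Xb$ if $\nu$ is odd.

For $r=2$, apply Proposition \ref{prop:length} to $\cab(\Xb)$. The resulting knot has $10$ crossings.

For $r\ge3$, choose $P\in\mathcal T$ with $\nu_0=\lfloor(r-1)/2\rfloor$ and $s_0\le3\log_2\nu_0+1$. Put $m=r-1-2\nu_0+s_0$, which is $s_0$ or $s_0+1$, and let $T=\cab(P\Xb^m)$. For this tangle,
$$\nu+1-s=2(\nu_0+m)+3-(s_0+m+2)=r,$$
and
$$s\le2s_0+3\le6\log_2(r/2)+5<6\log_2r .$$
Proposition \ref{prop:length} gives a knot with $d_r\ne0$ and at most $r+18\log_2r$ crossings. \hfill$\square$

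\begin{remark}
The proof does not need to identify $\kappa_T$, but doing so explains the construction. The double cover of $\cab(T)$ is the union of the double cover of $T$ and a cable space with a singular fiber of order $2$. So $\kappa_{\cab(T)}$ is the $(2,2p(T)+1)$-cable of $\kappa_T$. By induction, $2g(\kappa_T)=p-\nu$. The cover of the knot in Proposition \ref{prop:length} is thus the $(2g-1)$-surgery on an iterated $2$-cable of genus $g$. We do not claim that $d_r$ is the last non-zero differential of this knot. For $r=2$ the knot is $T(3,5)$, up to mirroring, and it also has $d_3\neq0$.
\end{remark}

\noindent{\bf Proof of Corollary \ref{cor:mont}.}
Take $T=\cab(\Xb^{r-1})$. Then $\sigma(T)=(1,1,2,\dots,2)$, with $r-1$ entries equal to $2$. So $\nu=2r$ and $s=r+1$, and Proposition \ref{prop:length} shows that $d_r\neq0$ for
$$\den(TX^{2r+1})=\num\bigl(\Xb^2+X^2(\Xb^{r-1})^\perp+X^{2r+1}\bigr).$$
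The three summands are rational tangles with the stated fractions.

A Montesinos knot with three tangles has bridge number at most $3$. It has Turaev genus at most one \cite{AK}, and hence reduced Khovanov width at most $2$ \cite{CKS}. Finally, taking the $1$-resolution of any crossing of $X^{2r+1}$ is a band move, and it gives the unknot $\num(T)$. \hfill$\square$

\end{document}
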